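\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corointro}[thmintro]{Corollary}
\newtheorem*{lemintro}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}

\title[A Ladder Obstruction to Inscribability]{A Ladder Obstruction to the Inscribability\\ of Dual Cyclic Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cyclic polytope, inscribability, pencil of quadrics, $f$-vector}
\subjclass[2020]{Primary 52B11; Secondary 52B05, 52B35}

\begin{document}

\begin{abstract}
Doolittle, Labb\'e, Lange, Sinn, Spreer and Ziegler proved that the dual of a cyclic $4$-polytope with at least $8$ vertices cannot be realized with even one inscribed facet, while each facet on its own is inscribable.
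We give a short proof that rests on one elementary fact: a quadric through three points of a line contains the line.
The same argument shows that the $f$-vector $(20,40,28,8)$ is not inscribable.

In the opposite direction, we show that all $d$-polytopes with at most $d+3$ facets are inscribable.
This decides inscribability for the dual of every cyclic polytope.
\end{abstract}

\maketitle

\section{Introduction and background}

A polytope is \emph{inscribed} if its vertices lie on a sphere, and \emph{inscribable} if some realization of its combinatorial type is inscribed.
Both properties pass to faces.
The problem of recognizing inscribable polytopes goes back to Steiner \cite{Steiner}.
In dimension~$3$, Steinitz \cite{Steinitz} found types that are not inscribable, and Rivin \cite{Rivin} characterized those that are.
No comparable description is available in higher dimensions, see the survey \cite{PZ}.

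A natural test case is the dual $C_d(k)^*$ of the cyclic $d$-polytope with $k$ vertices.
Using the Sphere Separator Theorem, Chen and Padrol showed that it is not inscribable when $d\geq4$ and $k$ is very large \cite[Theorem~2]{CP}.
Doolittle, Labb\'e, Lange, Sinn, Spreer and Ziegler \cite{DLLSSZ} then found the exact threshold for $d=4$.
Their main result is the following.

\begin{thmintro}[Theorem~\ref{thm:main}]\label{thm:A}
For $k\geq 8$, each facet of $C_4(k)^*$ is inscribable, but in every realization of $C_4(k)^*$ each facet fails to be inscribed.
\end{thmintro}

The facets in question are wedges over polygons, and the proof in \cite{DLLSSZ} has three ingredients.
A parametrization of the inscribed realizations of the wedge gives the first assertion.
Miquel's six circles theorem, lifted to the sphere, makes two edges of an inscribed wedge coplanar.
Finally, a stereographic projection turns the polytope into a subdivided tetrahedron, in which these two edges are skew.

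In this article, we prove Theorem~\ref{thm:A} without these three tools.
The two large faces of a wedge are joined by a row of edges that we call \emph{rungs}, see Figure~\ref{fig:ladder}.

\begin{lemintro}[Ladder Lemma]
In an inscribed wedge over an $m$-gon, $m\geq 6$, the projective line of the fourth rung meets the line of the first or of the second rung.
\end{lemintro}

The idea is to replace the sphere by a quadric that contains the vertices and the first rung.
Each rung then hands the next one a third point on the quadric, so the quadric contains all of them.
The fourth rung has to cross the plane of the first two, and there the quadric consists of just those two lines.
In $C_4(k)^*$, on the other hand, Gale's evenness condition shows directly that the lines do not meet.

The Ladder Lemma applies unchanged to duals of other neighborly polytopes.
It recovers a second result of \cite{DLLSSZ}, with one argument for the three combinatorial types that are treated separately there.

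\begin{corointro}[Corollary~\ref{cor:fvector}]
An inscribed $4$-polytope cannot have $f$-vector $(20,40,28,8)$.
\end{corointro}

The bound in Theorem~\ref{thm:A} is sharp: $C_4(7)^*$ is inscribed in \cite{DLLSSZ} by two different computations.
The case of $C_d(d+3)^*$ with $d\geq5$ is left open there.
The next theorem, which to our knowledge is new, covers all these polytopes with one formula.
It is not needed for Theorem~\ref{thm:A}.

\begin{thmintro}[Theorem~\ref{thm:few} and Corollary~\ref{cor:all}]\label{thm:C}
Every $d$-polytope with at most $d+3$ facets is inscribable.
The polytope $C_d(k)^*$ is inscribable if and only if $d\leq 3$ or $k\leq d+3$.
\end{thmintro}

We point out what is borrowed.
The choice of four consecutive rungs, and the observation that the outer two are skew in $C_4(k)^*$, come from \cite{DLLSSZ}.
Moving in a pencil of quadrics is a classical device, and it is well known that Miquel's theorem is at heart a statement about quadrics, see \cite[Section~3.2]{BS} and, for a use in inscribability, \cite{AZ}.
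For Theorem~\ref{thm:C}, both the search for a quadric through the vertices and the use of Gale duality are suggested in \cite{DLLSSZ}.
The quadratic form that we use is a weighted relative of the area form on polygons studied by Bavard and Ghys \cite{BG}.
\medskip

\noindent\textbf{Outline.}
Section~\ref{sec:wedges} treats wedges and proves the Ladder Lemma.
Section~\ref{ssec:main} completes the proof of Theorem~\ref{thm:A}, and the rest of Section~\ref{sec:cyclic} proves Theorem~\ref{thm:C}.
Section~\ref{sec:neighborly} deals with neighborly polytopes, and Section~\ref{sec:questions} lists two questions.

\section{Inscribed wedges over polygons}\label{sec:wedges}

\subsection{Lines and quadratic forms}

We regard $\R^d$ as a subset of $\RP^d$ via $x\mapsto(1:x)$.
Lines, planes and hyperplanes are projective, so two coplanar lines always meet.
A sphere is the zero set of a quadratic form, and it contains no line.
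We use two facts.
\begin{itemize}
\item[(Q1)] A quadratic form with three distinct zeros on a line vanishes on that line.
\item[(Q2)] A quadratic form that vanishes on two distinct lines of a plane, and at one further point of the plane, vanishes on that plane.
\end{itemize}
The first holds because a nonzero binary quadratic form has at most two projective zeros.
For the second, the restriction to the plane is a constant times the product of the equations of the two lines, and the further point forces the constant to be zero.

\subsection{The wedge and its rungs}

Let $G$ be a convex $m$-gon in the half-plane $x\geq0$ of the $(x,z)$-plane.
Assume that its vertices are $N,p_1,\dots,p_{m-2},S$ in cyclic order and that the edge $NS$ lies on the $z$-axis.
The \emph{wedge} $W_m$ is the combinatorial type of
\[
\{(x,y,z)\in\R^3 : (x,z)\in G,\ |y|\leq x\}.
\]
The vertices of this polytope are $N$, $S$ and, for each $p_i=(s_i,t_i)$, the two points $a_i=(s_i,s_i,t_i)$ and $b_i=(s_i,-s_i,t_i)$.
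Its facets are the $m$-gons $A=Na_1\cdots a_{m-2}S$ and $B=Nb_1\cdots b_{m-2}S$, together with
\[
R_1=Na_1b_1,\qquad R_i=a_{i-1}a_ib_ib_{i-1}\quad(2\leq i\leq m-2),\qquad R_{m-1}=Sa_{m-2}b_{m-2}.
\]
We use these names in every realization of $W_m$.
The edge $a_ib_i=R_i\cap R_{i+1}$ is the $i$-th \emph{rung}, and $L_i$ denotes the line that it spans.

\begin{figure}[htbp]
\begin{tikzpicture}[scale=.9]
\foreach \i in {1,...,4}{
  \coordinate (a\i) at (1.5*\i,.6);
  \coordinate (b\i) at (1.5*\i,-.6);
  \draw[ultra thick] (a\i) node[above]{$a_{\i}$} -- (b\i) node[below]{$b_{\i}$};}
\draw (0,0) node[left]{$N$} -- (a1) -- (a4) -- (7.5,0) node[right]{$S$} -- (b4) -- (b1) -- cycle;
\draw (0,0) .. controls (0,2.3) and (7.5,2.3) .. (7.5,0);
\node at (3.75,1.25){$A$};
\node at (3.75,-1.25){$B$};
\foreach \i/\x in {1/1.05,2/2.25,3/3.75,4/5.25,5/6.45}{\node at (\x,0){$R_{\i}$};}
\end{tikzpicture}
\caption{The graph of $W_6$, with the four rungs in bold.}
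\label{fig:ladder}
\end{figure}

The first lemma is known, see \cite[Theorem~1]{CP} and \cite[Section~3.1]{DLLSSZ}.
One symmetric realization suffices to prove it.

\begin{lemma}\label{lem:wedge}
The wedge $W_m$ is inscribable for every $m\geq3$.
\end{lemma}

\begin{proof}
Choose the vertices of $G$ on the half-ellipse $2x^2+z^2=1$, $x\geq 0$, with $N$ and $S$ at its ends.
Then $N$, $S$ and all points $(s_i,\pm s_i,t_i)$ lie on the unit sphere.
\end{proof}

\begin{lemma}[Ladder Lemma]\label{lem:ladder}
In every inscribed realization of $W_m$ with $m\geq6$, the line $L_4$ meets $L_1\cup L_2$.
\end{lemma}

\begin{proof}
Let $q$ be the quadratic form of the sphere, and let $h$ be the product of the linear forms that define the planes of $A$ and $B$.
Both $q$ and $h$ vanish at all vertices.
The only zeros of $h$ on $L_1$ are $a_1$ and $b_1$, so we can choose $\lambda\in\R$ such that
\[
g=q-\lambda h
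\]
has a third zero on $L_1$.
By (Q1), $g$ vanishes on $L_1$.

The lines $L_i$ and $L_{i+1}$ carry opposite sides of a convex quadrilateral, so they meet in a point other than $a_{i+1}$ and $b_{i+1}$.
If $g$ vanishes on $L_i$, this point is a third zero of $g$ on $L_{i+1}$.
Hence $g$ vanishes on $L_2$, $L_3$ and $L_4$ in turn.

Like every line of $\RP^3$, the line $L_4$ has a point in the plane $\Pi$ spanned by $L_1$ and $L_2$.
If this point were outside $L_1\cup L_2$, then $g$ would vanish on $\Pi$ by (Q2).
The line $a_1a_2$ lies in $\Pi$ and in the plane of $A$, so $q=g+\lambda h$ would vanish on it.
But a sphere contains no line.
\end{proof}

\section{Inscribability of dual cyclic polytopes}\label{sec:cyclic}

Let $k>d\geq2$.
The polytope $C_d(k)^*$ is simple and has facets $F_1,\dots,F_k$.
We label each vertex by the set of indices of the $d$ facets that contain it.
\emph{Gale's evenness condition} \cite[Theorem~0.7]{Ziegler} says that a $d$-subset $T$ of $[k]=\{1,\dots,k\}$ is a vertex if and only if any two elements of $[k]\setminus T$ have an even number of elements of $T$ between them.
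For $d=4$, the vertices are therefore the $4$-element sets $\{i,i+1,j,j+1\}$, with indices modulo~$k$.

\subsection{Non-inscribability of $C_4(k)^*$}\label{ssec:main}

\begin{theorem}\label{thm:main}
All facets of $C_4(k)^*$ are inscribable.
If $k\geq 8$, then none of them is inscribed in any realization of $C_4(k)^*$.
\end{theorem}

\begin{proof}
Fix a realization, and let $H_i$ be the hyperplane spanned by $F_i$.
Since the labels can be shifted cyclically, it suffices to consider $F=F_{k-1}$.
Its vertices are $N=\{1,k-2,k-1,k\}$, $S=\{k-3,k-2,k-1,k\}$, and
\[
a_i=\{i,i+1,k-2,k-1\},\qquad b_i=\{i,i+1,k-1,k\}\qquad(1\leq i\leq k-4).
\]
The labels show that $F$ is a wedge $W_{k-2}$, with $A=F\cap F_{k-2}$, $B=F\cap F_k$ and $R_i=F\cap F_i$ for $1\leq i\leq k-3$.
It is inscribable by Lemma~\ref{lem:wedge}.

Now let $k\geq8$.
We have $L_i\subseteq H_i\cap H_{i+1}\cap H_{k-1}$.
The only point of $H_1\cap H_2\cap H_4\cap H_5$ is the vertex $\{1,2,4,5\}$, and the only point of $H_2\cap H_3\cap H_4\cap H_5$ is the vertex $\{2,3,4,5\}$.
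Neither vertex lies on $H_{k-1}$.
Thus $L_4$ meets neither $L_1$ nor $L_2$, and $F$ is not inscribed by Lemma~\ref{lem:ladder}.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\begin{remark}
The proof gives more: for $k\geq 8$, the only quadric in $H_{k-1}$ through the vertices of $F$ is the union of the planes of $A$ and $B$.
Indeed, let $q$ be any quadratic form on $H_{k-1}$ that vanishes at these vertices.
As $L_4$ misses $L_1\cup L_2$, the proof of Lemma~\ref{lem:ladder} shows that $q$ vanishes on the line $a_1a_2$.
On the plane of $A$, it is then the equation of this line times a linear form.
The latter vanishes at $N$, $S$ and $a_3$, so it is zero.
By symmetry, $q$ also vanishes on the plane of $B$, and hence is a multiple of $h$.
\end{remark}

\subsection{Inscribing polytopes with few facets using Gale duality}

We need the Fourier cosine series
\begin{equation}\label{eq:fourier}
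(3\theta-2\pi)\sin\theta=-1-\frac32\cos\theta+\sum_{r\geq2}c_r\cos r\theta,
\qquad c_r=\frac{4-2(-1)^r}{r^2-1}>0,
\end{equation}
which converges absolutely and holds for $0\leq\theta\leq\pi$.
Its coefficients come from the integrals
\[
\int_0^\pi\theta\sin\theta\cos r\theta\,d\theta=-\frac{\pi(-1)^r}{r^2-1},
\qquad
\int_0^\pi\sin\theta\cos r\theta\,d\theta=-\frac{1+(-1)^r}{r^2-1}\qquad(r\neq1),
\]
whose values for $r=1$ are $-\pi/4$ and $0$.

\begin{theorem}\label{thm:few}
Every $d$-polytope $P$ with $n\leq d+3$ facets is inscribable.
\end{theorem}

\begin{proof}
Write the cone over $P$ in $\R^{d+1}$ as $\{\ell_1\geq0,\dots,\ell_n\geq0\}$.
The linear map $(\ell_1,\dots,\ell_n)$ is injective, and its image has codimension at most~$2$ in $\R^n$.
So the image is given by one equation $\sum_j x_jz_j=0$ with $z_1,\dots,z_n\in\mathbb{C}$.
After multiplying the $\ell_j$ by positive constants, we may assume $|z_j|\in\{0,1\}$.
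The polytope
\[
P'=\Big\{x\in\R^n_{\geq0} : \sum_j x_j=1,\ \sum_j x_jz_j=0\Big\}
\]
is a cross-section of the image of the cone, and hence a realization of $P$.
It suffices to find a positive definite quadratic form on $\R^n$ that equals $1$ at all vertices of $P'$.
We start from the positive semidefinite form
\[
E(x)=\sum_{r\geq2}c_r\Big|\sum_j x_jz_j^r\Big|^2+\sum_{j:\,z_j=0}x_j^2 .
\]

Let $x$ be a vertex of $P'$ and $J=\{j: x_j>0\}$.
The points $z_j$, $j\in J$, are affinely independent, since otherwise $x$ could move in both directions along an affine dependence.
They span a simplex with $0$ in its relative interior.
If $|J|=1$, then this simplex is the point $0$, and $E(x)=1$.
Otherwise its vertices lie on the unit circle.
For $i,j\in J$, let $\theta_{ij}\in[0,\pi]$ be the angle between $z_i$ and $z_j$.
The number
\[
\Big|\sum_{j\in J}x_jz_j^r\Big|^2=\sum_{i,j\in J}x_ix_j\cos r\theta_{ij}
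\]
equals $1$ for $r=0$ and $0$ for $r=1$.
Therefore \eqref{eq:fourier} gives
\[
E(x)-1=\sum_{i,j\in J}(3\theta_{ij}-2\pi)\,x_ix_j\sin\theta_{ij}.
\]
If $|J|=2$, the two points are antipodal and all sines vanish.
If $|J|=3$, the vectors $x_jz_j$ are the sides of a triangle, and for all $i\neq j$ the product $x_ix_j\sin\theta_{ij}$ is twice its area.
As the three angles $\theta_{ij}$, $i<j$, add up to $2\pi$, the sum vanishes again.
Thus $E=1$ at every vertex.

To make the form definite, let $D(x)$ be the sum of $x_ix_j$ over all ordered pairs $i\neq j$ with $z_i=z_j$.
By affine independence, $D=0$ at every vertex.
Suppose that $E(x)=0$ for some $x\in\R^n$.
Then $\sum_{j:\,z_j=z}x_j=0$ for every $z$: this is clear for $z=0$, and follows from Vandermonde's determinant for $z\neq0$.
Squaring and adding these equations gives $D(x)=-\|x\|^2$.
Hence $E$ is positive on the compact set $\{\|x\|=1,\ D(x)\geq0\}$.
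For small $\varepsilon>0$, the form $E-\varepsilon D$ is therefore positive definite, and it equals $1$ at every vertex.
\end{proof}

\subsection{The polytopes $C_d(k)^*$ in all dimensions}

\begin{corollary}\label{cor:all}
The polytope $C_d(k)^*$ is inscribable if and only if $d\leq3$ or $k\leq d+3$.
\end{corollary}

\begin{proof}
A set $T$ satisfies Gale's condition in $[k-1]$ if and only if $T\cup\{k\}$ satisfies it in $[k]$.
So the facet $F_k$ of $C_d(k)^*$ has type $C_{d-1}(k-1)^*$.
As in \cite{DLLSSZ}, we iterate this.
If $d\geq4$ and $k\geq d+4$, then $C_d(k)^*$ has a face of type $C_4(k-d+4)^*$, which is not inscribable by Theorem~\ref{thm:main}.
If $d\leq3$, then $C_d(k)^*$ is a face of a facet of $C_4(k-d+4)^*$, and is inscribable by the same theorem.
The case $k\leq d+3$ follows from Theorem~\ref{thm:few}.
\end{proof}

\section{Duals of neighborly $4$-polytopes}\label{sec:neighborly}

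A $4$-polytope is dual to a neighborly polytope if any two of its facets share a $2$-face.
In the proof of Theorem~\ref{thm:main}, two particular vertices kept the lines of the rungs apart.
Here their role is taken by a classical general position property, which comes from Radon's argument.

\begin{theorem}\label{thm:neighborly}
Let $P$ be dual to a neighborly $4$-polytope, and let $F$ be a facet of $P$ of type $W_m$ with $m\geq6$.
Then $F$ is not inscribed.
\end{theorem}

\begin{proof}
Suppose that $F$ is inscribed, and let $F_i$ be the facet that meets $F$ in $R_i$.
By Lemma~\ref{lem:ladder}, the hyperplanes of $F,F_1,F_2,F_4,F_5$ or those of $F,F_2,F_3,F_4,F_5$ have a common point.
The five corresponding linear forms on $\R^5$, chosen nonnegative on $P$, are thus linearly dependent.
Write a dependence as
\[
\sum_{i\in I}\mu_i\ell_i=\sum_{j\in J}\mu_j\ell_j
\]
with positive coefficients and disjoint index sets, where $|I|\leq2$ and $J\neq\emptyset$.
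The facets indexed by $I$ intersect in a $2$-face, a facet, or $P$ itself, and no other facet contains this face.
At a point of its relative interior, the left side is zero and the right side is positive, a contradiction.
\end{proof}

\begin{corollary}\label{cor:fvector}
An inscribed $4$-polytope cannot have $f$-vector $(20,40,28,8)$.
\end{corollary}

\begin{proof}
A polytope with this $f$-vector is simple since $40=2\cdot 20$, and dual to a neighborly polytope since $28=\binom82$.
Gr\"unbaum and Sreedharan \cite{GS} showed that there are exactly three such combinatorial types.
Their facets can be numbered so that all three have the ten vertices
\[
1678,\quad 5678,\quad 1267,\ 2367,\ 3467,\ 4567,\quad 1278,\ 2378,\ 3478,\ 4578,
\]
while the other ten vertices form one of the rows
\begin{align*}
&1234,\ 1238,\ 1245,\ 1256,\ 1348,\ 1458,\ 1568,\ 2345,\ 2356,\ 3456;\\
&1234,\ 1238,\ 1245,\ 1256,\ 1345,\ 1358,\ 1568,\ 2346,\ 2456,\ 3458;\\
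&1234,\ 1235,\ 1248,\ 1256,\ 1345,\ 1458,\ 1568,\ 2348,\ 2356,\ 3456.
\end{align*}
(The first row is $C_4(8)^*$.
The other two are the incidence tables in \cite[Section~5]{DLLSSZ}, with $v_1,\dots,v_8$ renamed $6,7,8,3,2,1,5,4$ and $7,6,2,3,8,5,1,4$, respectively.)
In all three types, facet $7$ is the wedge $W_6$, so Theorem~\ref{thm:neighborly} applies.
\end{proof}

\section{Open questions}\label{sec:questions}

Chen and Padrol conjecture that duals of neighborly polytopes with sufficiently many vertices are not inscribable \cite[Conjecture~8.4]{CP}.
Theorem~\ref{thm:neighborly} only reaches those with a wedge among their facets.

\begin{question}
Does some neighborly $4$-polytope with at least $9$ vertices have an inscribable dual?
\end{question}

By Theorem~\ref{thm:few} and Corollary~\ref{cor:fvector}, the least number of facets in a non-inscribable $f$-vector of $4$-polytopes is eight.
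This suggests a special case of the question in \cite{DLLSSZ} about the smallest such $f$-vector.

\begin{question}
Is $(20,40,28,8)$ the only $f$-vector of a $4$-polytope with $8$ facets that no inscribed polytope attains?
\end{question}

\end{document}
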